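\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\aq}{\tilde{Q}}
\newcommand{\as}{\tilde{S}}
\newcommand{\ar}{\tilde{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Limits on Separating Asymptotic Subrank\\ from Asymptotic Slice Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
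Alman's barrier for the Universal Method for matrix multiplication is stated in terms of the asymptotic slice rank $\as$ of a tensor. It also holds with the asymptotic subrank $\aq\le\as$ in its place, and it is an open problem whether the two quantities ever differ. We rule out a separation in two settings which the usual analysis of the Laser Method does not reach.

First, Strassen's 1991 theorem on tight tensors gives $\aq(T)=\as(T)$ when a torus of symmetries of $T$ acts with distinct weights on \emph{all three} factors. We prove that, in characteristic zero, \emph{one} factor is enough. The blocks of $T$ may then be arbitrary matrices which overlap in arbitrary ways. For example, the action of a complex simple Lie algebra $\mathfrak g$ on any nontrivial irreducible representation $V$ has asymptotic subrank exactly $\min\{\dim\mathfrak g,\dim V\}$.

Second, we consider tensors with no symmetry, where the known lower bound on $\aq$ is roughly the dimension to the power $2/3$. We show that the product of $k$ general $n\times n\times n$ tensors has asymptotic subrank $n^{k-o(k)}$, which is optimal. Hence no fixed submultiplicative upper bound on subrank can improve on slice rank for a Zariski dense set of such tensors. We do not settle whether $\aq=\as$ for all tensors, or for a single general tensor.
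\end{abstract}

\section{Introduction}

Bounds on the exponent $\omega$ of matrix multiplication are proved by starting from a tensor $T$ of small asymptotic rank $\ar(T)$, and extracting matrix multiplication tensors from its powers. Alman and Vassilevska Williams~\cite{aw} call the most general form of this approach the \emph{Universal Method}, and write $\omega_u(T)$ for the best bound it can give. Alman~\cite[Section~3.6]{alman} showed that every variable-symmetric tensor satisfies
\begin{equation}\label{eq:barrier}
\omega_u(T)\ \ge\ 2\,\frac{\log\ar(T)}{\log\as(T)},
\end{equation}
where $\as(T)$ is the asymptotic slice rank. He also observed that $\as(T)$ can be replaced by the asymptotic subrank $\aq(T)$, which measures how many independent scalar products can be extracted from powers of $T$. Christandl, Vrana and Zuiddam~\cite{cvzbarrier} state their barrier in this second form.

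The two quantities play different roles. Slice rank is the one we can compute: over $\C$, $\as(T)$ is the value of an entropy optimization problem~\cite{cvz,sdw}. Subrank is the one which yields algorithms, since independent scalar products can be spent on any computation. For instance, they are all that the recent bound $\omega\le 9/4$~\cite{openai,abz} needs. We always have $\aq(T)\le\as(T)$, and Alman highlights as an open problem whether this can be strict.

\begin{question}\label{q1}
For which tensors is $\aq(T)=\as(T)$?
\end{question}

Equality is known for tight tensors, by a theorem of Strassen~\cite{str91} (see also~\cite{cvz}), and for laser-ready tensors~\cite{alman}. Both proofs partition the variables and use hashing to isolate blocks of a power of $T$. They rely on each block filling up its parts of the partition in all three factors. If a block occupies only a small subspace of its part, then isolating it wastes the rest of that part. This is the same kind of waste which Duan, Wu and Zhou~\cite{dwz} call combination loss.

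Much less is known about tensors with no block structure. A general $n\times n\times n$ tensor over $\C$ has $\as=n$, but its subrank is only $\Theta(\sqrt n)$~\cite{dmz}. Strassen~\cite{str88} showed that $\aq\ge n^{2/3}$ for such tensors, and we know of no improvement to this exponent for large $n$. This makes them the natural candidates for a separation.

\begin{question}\label{q2}
Could a new tool for upper bounding $\aq$ show that $\aq<\as$ for general tensors?
\end{question}

\subsection{Our Results}

\paragraph{One Tight Factor Suffices}
A \emph{grading} of $T\in X\otimes Y\otimes Z$ splits each of the three spaces into pieces labeled by integer vectors, so that the three labels of each nonzero block of $T$ add up to zero. The tensor is \emph{tight} if it has a grading in which every piece of $X$, $Y$ and $Z$ has dimension at most one. We call $T$ \emph{x-tight} if it has a grading in which every nonzero block has x-rank one, i.e.\ is a vector of $X$ times an arbitrary matrix. This holds, in particular, if the pieces of $X$ alone have dimension at most one. Our main result addresses Question~\ref{q1}.

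\begin{theorem}\label{main}
Over a field of characteristic zero, every x-tight tensor $T$ has $\aq(T)=\as(T)$.
\end{theorem}

There is no assumption on the ranks of the matrices, or on how their row and column spaces meet. For instance, the theorem covers $\sum_i x_i\otimes A_i$ for any linear maps $A_i$ between two graded spaces which are homogeneous of distinct degrees. It also gives the exact asymptotic subrank of many tensors from representation theory, where weight multiplicities prevent a direct use of Strassen's theorem.

\begin{corollary}\label{introlie}
Let $\mathfrak g$ be a complex simple Lie algebra, and let $V$ be a nontrivial finite-dimensional irreducible representation. The tensor of the action $\mathfrak g\times V\to V$ has asymptotic subrank $\min\{\dim\mathfrak g,\dim V\}$. In particular, the Lie bracket has asymptotic subrank $\dim\mathfrak g$.
\end{corollary}

For the Universal Method, Theorem~\ref{main} gives a converse to (\ref{eq:barrier}): that bound is correct up to a factor of $9/8$.

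\begin{corollary}\label{introomega}
In characteristic zero, every x-tight tensor $T$ with $\as(T)>1$ satisfies
$$\omega_u(T)\ \le\ \omega\,\frac{\log\ar(T)}{\log\as(T)}\ \le\ \frac94\cdot\frac{\log\ar(T)}{\log\as(T)}.$$
\end{corollary}

\paragraph{General Tensors}
Turning to Question~\ref{q2}, we raise the exponent from $2/3$ to $1$ when several general tensors are used together.

\begin{theorem}\label{introgeneral}
Fix $n\ge2$ and an infinite field. For all $k$-tuples $(T_1,\ldots,T_k)$ of $n\times n\times n$ tensors in a nonempty Zariski open set,
$$\aq(T_1\otimes\cdots\otimes T_k)\ge n^{(1-\varepsilon_k)k}\qquad\text{and}\qquad \aq(T_1\oplus\cdots\oplus T_k)\ge(1-\varepsilon_k)\,kn,$$
where $\varepsilon_k=O_n(k^{-1/n^3}\log k)$ as $k\to\infty$.
\end{theorem}

These two tensors have dimensions $n^k$ and $kn$, so both bounds match $\as$ up to the error term. We prove a similar statement for random trace forms over finite fields (Theorem~\ref{trace}). The usual way to upper bound $\aq$ is to find a submultiplicative function which dominates the subrank $Q$. Theorem~\ref{introgeneral} limits every such function.

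\begin{corollary}\label{introtool}
Over an infinite field, let $f$ be any real function on tensors with $f(A)\ge Q(A)$ and $f(A\otimes B)\le f(A)f(B)$ for all $A,B$. For every $c<n$, the set of $n\times n\times n$ tensors with $f(T)\le c$ is not Zariski dense. In particular, over $\C$ we have $f(T)\ge n$ for almost every such $T$.
\end{corollary}

\paragraph{What Remains Open}
These results fall short of a full answer to Question~\ref{q1}. Theorem~\ref{introgeneral} needs the $T_i$ to be different, so it does not bound $\aq(T)$ for a single general $T$. Likewise, Corollary~\ref{introtool} leaves room for a separation proved with a function $f$ that is tailored to $T$.

\subsection{Other Related Work}

\paragraph{Sources of the Techniques}
The hashing in the proof of Theorem~\ref{main} is that of Coppersmith and Winograd~\cite{cw} and Strassen~\cite{str91}. The new point is to stop hashing while many blocks still share each piece, and to separate them by linear algebra. To do this we rescale the subspaces as in work of Barthe~\cite{barthe}, Forster~\cite{forster}, and Bennett, Carbery, Christ and Tao~\cite{bcct}. We then estimate a Gram matrix, in the spirit of random coding for quantum channels~\cite{hjsww}. Borrowing an auxiliary tensor and cancelling it later goes back to~\cite{str88}, and is central to the proof of $\omega\le9/4$; see Li's exposition~\cite{li}.

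Theorem~\ref{introgeneral} is a short application of the fact that $N$th tensor powers span a space of dimension polynomial in $N$. Kaski and Micha{\l}ek~\cite{km} used this fact to study asymptotic rank. Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam~\cite{chnvz} used it to show that each point of Strassen's asymptotic spectrum has Zariski closed sublevel sets. Their result gives Corollary~\ref{introtool} when $f$ is a spectral point. What we add is a bound on the number of exceptions which is uniform over the spectrum, and so survives the minimization that defines $\aq$.

\paragraph{Other Results on These Parameters}
Bl\"aser and Lysikov~\cite{bl} proved upper bounds on $\as$ for block tensors. Alman, Li and Pratt~\cite{alp} identified the spectral points along the edges of the triangle of known ones. Our lower bounds hold for every spectral point, and do not need a description of the spectrum.

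\subsection{Outline}
Section~\ref{overview} sketches the proofs, and Section~\ref{prelim} fixes notation and lists the known results we use. Section~\ref{tools} develops three tools for handling overlapping blocks. Section~\ref{mainsec} combines them to prove Theorem~\ref{main} and its corollaries. Section~\ref{generalsec}, which is independent of Sections~\ref{tools} and~\ref{mainsec}, treats general tensors.

\section{Proof Overview}\label{overview}

\paragraph{Section~\ref{tools}: Tools for Overlapping Blocks}
Each block of a graded tensor is supported on one subspace in each factor. We want to find many blocks whose subspaces are linearly independent.
\begin{itemize}
\item Lemma~\ref{peel}: If a small subspace contains a large share of the supports, we quotient it out. Since the slice rank is large, this process stops before the tensor is used up, and the remaining supports are spread out.
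\item Lemma~\ref{scale}: For a suitable inner product, subspaces which are spread out are nearly orthogonal on average. This turns linear independence, which involves all of the blocks at once, into a property of pairs of blocks.
\item Lemma~\ref{clean}: A small number of linear dependencies can be removed exactly, at the cost of a small number of terms.
\end{itemize}

\paragraph{Section~\ref{mainsec}: From Slice Rank to Asymptotic Subrank}
Hashing selects a random set of blocks, and we control the probability that any given pair is selected. By Lemma~\ref{scale}, this is enough to make the selected supports nearly independent. One imbalance remains: a block of rank $\rho$ uses one dimension of $X$, but $\rho$ dimensions of $Y$ and of $Z$. We fix this by borrowing an inner product tensor of size $\rho$, which enlarges $Y$ and $Z$ by a factor of $\rho$. Each extracted block is itself an inner product of about this size, so the loan is repaid. The total loss is subpolynomial in the size of the tensor, and it disappears when we pass to powers.

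\paragraph{Section~\ref{generalsec}: General Tensors}
The $N$th power of the diagonal tensor is a linear combination of the $N$th powers of any $D$ general tensors, where $D$ is polynomial in $N$. Thus a spectral point can be noticeably smaller than $n$ on fewer than $D$ of the tensors $T_1,\ldots,T_k$. Which ones they are may depend on the spectral point, but for $k\gg D$ this does not matter.

\section{Preliminaries}\label{prelim}

\subsection{Subrank and Slice Rank}

A tensor is an element $T\in X\otimes Y\otimes Z$, where $X,Y,Z$ are finite-dimensional spaces over a field $\F$. We write $T\ge T'$, and say that $T$ \emph{restricts} to $T'$, if $T'$ is obtained by applying a linear map to each factor of $T$. We use $\oplus$ for the direct sum and $\otimes$ for the Kronecker product, and we set
$$\langle r\rangle:=\sum_{i=1}^r x_i\otimes y_i\otimes z_i,\qquad C_\rho:=\sum_{j=1}^\rho x\otimes y_j\otimes z_j.$$
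The \emph{subrank} $Q(T)$ is the largest $r$ with $T\ge\langle r\rangle$, and the \emph{rank} $R(T)$ is the smallest $r$ with $\langle r\rangle\ge T$. The \emph{slice rank} $S(T)$ is the minimum of $\dim X'+\dim Y'+\dim Z'$ over subspaces such that the image of $T$ in $X/X'\otimes Y/Y'\otimes Z/Z'$ is zero. The asymptotic versions are
$$\aq(T):=\lim_{N\to\infty} Q(T^{\otimes N})^{1/N},\quad \ar(T):=\lim_{N\to\infty} R(T^{\otimes N})^{1/N},\quad \as(T):=\limsup_{N\to\infty} S(T^{\otimes N})^{1/N}.$$
Allowing degenerations in place of restrictions does not change $\aq$~\cite{str88}. Since $S(\langle r\rangle)=r$~\cite{tao}, we have $\aq(T)\le\as(T)\le\min\{\dim X,\dim Y,\dim Z\}$.

\subsection{The Asymptotic Spectrum}

A \emph{spectral point} is a map $\phi$ from tensors to nonnegative reals which is monotone under restriction, additive under $\oplus$, multiplicative under $\otimes$, and has $\phi(\langle1\rangle)=1$. It satisfies $\phi(T)\ge1$ for $T\ne0$. Since $A\oplus B\ge A+B$, it also satisfies $\phi(A+B)\le\phi(A)+\phi(B)$.

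\begin{theorem}[Strassen~\cite{str88}]\label{duality}
For every tensor $T$ we have $\aq(T)=\min_\phi\phi(T)$, where $\phi$ ranges over the spectral points. Moreover, $\aq(T)$ is unchanged by extending the field.
\end{theorem}

\subsection{Gradings}

\begin{definition}\label{xtight}
A tensor $T$ is \emph{x-tight} if there are decompositions $X=\bigoplus_a X_a$, $Y=\bigoplus_b Y_b$, $Z=\bigoplus_c Z_c$ indexed by $\Z^d$, and a finite set $\Phi$ of triples $t=(a,b,c)$ with $a+b+c=0$, such that
$$T=\sum_{t\in\Phi}u_t\otimes M_t,\qquad 0\ne u_t\in X_a,\quad 0\ne M_t\in Y_b\otimes Z_c.$$
\end{definition}

We call $X_a,Y_b,Z_c$ the \emph{pieces} and $u_t\otimes M_t$ the \emph{blocks}. Let $\rho_t$ be the rank of the matrix $M_t$. The \emph{supports} of block $t$ are the line spanned by $u_t$ in $X_a$, the column space of $M_t$ in $Y_b$, and the row space of $M_t$ in $Z_c$. The \emph{size} of $T$ is $\sum_t\rho_t$. We say $T$ has \emph{width} $w\ge1$ if every coordinate of every label in $\Phi$ lies in $[-w,w]$. Size and width refer to the chosen grading.

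A product of x-tight tensors is x-tight: concatenate the labels. In particular, if $T$ has size $m$ and width $w$, then $T^{\otimes N}$ has size $m^N$ and width $w$.

\subsection{Two Combinatorial Facts}

The \emph{nullity} of a finite family of vectors is the number of vectors minus the dimension of their span. It cannot increase when we pass to a subfamily. It also cannot increase when we remove a subfamily and take the remaining vectors modulo its span.

\begin{proposition}[Matroid partition~\cite{ef}]\label{union}
Let $r_1,r_2$ be the rank functions of two matroids on a finite set $I$. If $|J|\le r_1(J)+r_2(J)$ for all $J\subseteq I$, then $I$ is the disjoint union of an independent set of the first matroid and an independent set of the second.
\end{proposition}

\begin{proposition}[Behrend~\cite{behrend}]\label{behrend}
There is a constant $c_0$ such that for every odd prime $p$, there is a set $B\subseteq\Z/p$ of size at least $p\,e^{-c_0\sqrt{\ln p}}$ in which $x+y=2z$ implies $x=y=z$.
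\end{proposition}

\section{Tools for Asymptotic Subrank Lower Bounds}\label{tools}

\subsection{Spreading Out the Blocks}

\begin{definition}
A finite family $(V_t)$ of nonzero subspaces of a vector space is \emph{$\kappa$-spread} if every subspace $E$ satisfies
$$\sum_t\frac{\dim(V_t\cap E)}{\dim V_t}\le\kappa\dim E.$$
\end{definition}

Our first tool is the only place where slice rank enters the proof.

\begin{lemma}\label{peel}
Let $T\ne0$ be x-tight of size $m$ and width $w$. Put $L:=1+\ln m$ and $s:=S(T)/L^2$. Then $T$ restricts to an x-tight tensor of size at most $m$ and width $w$, with $\ell\ge1$ blocks, such that in each of the three factors the supports are $(\ell/s)$-spread.
\end{lemma}

\begin{proof}
We modify the tensor in steps, and track the potential $P:=\sum_t(1+\frac12+\cdots+\frac1{\rho_t})$. If the current tensor has $\ell$ blocks, then $\ell\le P\le\ell L$. Initially $P\le m$.

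Suppose $\ell\ge1$, and the supports $(V_t)$ in one of the factors are not $(\ell/s)$-spread, as witnessed by $E$. Replacing $E$ by $\sum_t(V_t\cap E)$ gives another witness. Each $V_t\cap E$ lies in a single piece, so the new $E$ is a direct sum of subspaces of the pieces. Take the quotient of this factor by $E$, and discard the blocks which become zero. The result is x-tight with the same labels.

Let $\Delta$ be the resulting decrease in $P$. If the factor is $Y$ or $Z$, then $\rho_t$ decreases by $\dim(V_t\cap E)$, so the contribution of block $t$ decreases by at least $\dim(V_t\cap E)/\rho_t$. If the factor is $X$, then each block with $u_t\in E$ disappears, and it contributed at least $1$. In both cases,
$$\Delta\ge\sum_t\frac{\dim(V_t\cap E)}{\dim V_t}>\frac{\ell}{s}\dim E,\qquad\text{and so}\qquad\dim E<sL\cdot\frac{\Delta}{P}.$$

The size decreases in each step, so the process ends. Suppose it ends with the zero tensor. The last step has $\Delta/P=1$. Every earlier step has $\Delta/P\le\ln P-\ln(P-\Delta)$, and these terms add up to at most $\ln m$ since a nonzero tensor has $P\ge1$. The total dimension of the subspaces we removed is therefore less than $sL^2=S(T)$. This contradicts the definition of slice rank. Hence the process ends with a nonzero tensor whose supports are spread as claimed.
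\end{proof}

\subsection{Making the Supports Nearly Orthogonal}

The second tool is a one-sided form of a known scaling theorem~\cite{barthe,forster,bcct}. We include a proof, which follows the compactness argument of~\cite{bcct}.

\begin{lemma}\label{scale}
Let $(V_t)$ be a $\kappa$-spread family of subspaces of $\C^e$, where $\kappa>0$. There is a Hermitian inner product on $\C^e$ for which the orthogonal projections $\Pi_t$ onto $V_t$ satisfy
$$\sum_t\frac{\Pi_t}{\dim V_t}\preceq2\kappa I.$$
\end{lemma}

\begin{proof}
Write $d_t=\dim V_t$, and use the standard inner product. It suffices to find an invertible matrix $A$ such that the subspaces $AV_t$ satisfy the conclusion. Let $\vol(A|V_t)$ be the norm of $Av_1\wedge\cdots\wedge Av_{d_t}$ for an orthonormal basis $v_1,\ldots,v_{d_t}$ of $V_t$, and define
$$\Psi(A):=\sum_t\frac{\ln\vol(A|V_t)^2}{d_t}-\kappa\ln|\det A|^2.$$

We first show that $\Psi$ is bounded below on invertible matrices of operator norm at most $1$. Given an orthonormal basis $f_1,\ldots,f_e$, let $E_j$ be the span of $f_j,\ldots,f_e$, with $E_{e+1}=0$. Let $I_t$ be the set of the $d_t$ indices $j$ for which $V_t\cap E_j\ne V_t\cap E_{j+1}$. These are the pivots of an echelon basis of $V_t$, so the Pl\"ucker coordinate of $V_t$ indexed by $I_t$ is nonzero. Setting $c_j:=\sum_{t:\,j\in I_t}1/d_t$, the spread condition for $E_i$ says that
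\begin{equation}\label{eq:tails}
\sum_{j\ge i}(\kappa-c_j)\ge0\qquad\text{for all }i.
\end{equation}
The same Pl\"ucker coordinates stay bounded away from zero for all nearby orthonormal bases. Since the unitary group is compact, there is a $\delta>0$ with the following property: for every orthonormal basis, there are sets $I_t$ satisfying (\ref{eq:tails}) such that the $I_t$-coordinate of the unit vector $v_1\wedge\cdots\wedge v_{d_t}$ has absolute value at least $\delta$ for every $t$.

Apply this to the right singular vectors of $A$, ordered so that the singular values are $1\ge\sigma_1\ge\cdots\ge\sigma_e>0$. Then $\vol(A|V_t)\ge\delta\prod_{j\in I_t}\sigma_j$. Writing $-\ln\sigma_j=g_1+\cdots+g_j$ with all $g_i\ge0$, we get
$$\Psi(A)-\sum_t\frac{2\ln\delta}{d_t}\ \ge\ 2\sum_j(c_j-\kappa)\ln\sigma_j\ =\ 2\sum_ig_i\sum_{j\ge i}(\kappa-c_j)\ \ge\ 0.$$

Now start with $A=I$, and let $\Pi_t$ denote the projection onto $AV_t$. If the conclusion fails, there is a unit vector $x$ with $\sum_t\|\Pi_tx\|^2/d_t>2\kappa$. Replace $A$ by $GA$, where $G$ multiplies $x$ by $1/\sqrt2$ and fixes $x^\perp$. The norm of $A$ stays at most $1$. The quantity $\vol(A|V_t)^2$ is multiplied by $1-\|\Pi_tx\|^2/2$, and $|\det A|^2$ is halved. Hence $\Psi$ decreases by at least $(1-\ln2)\kappa$. This can happen only finitely many times.
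\end{proof}

We will use Lemma~\ref{scale} together with the following bound. For any finite family of subspaces of a Hermitian space, repetitions allowed,
\begin{equation}\label{eq:gram}
\sum_t\dim V_t-\dim\sum_tV_t\ \le\ \sum_{t\ne t'}\tr(\Pi_t\Pi_{t'}),
\end{equation}
where the last sum is over ordered pairs. To see this, list an orthonormal basis of each $V_t$, and let $H$ be the Gram matrix of all these vectors. The left side is the multiplicity of $0$ as an eigenvalue of $H$. The right side is $\tr((H-I)^2)$, to which each such eigenvalue contributes $1$.

\subsection{Removing Linear Dependencies}

A single term of a tensor cannot simply be deleted, since its vectors may depend on those of other terms. The third tool gets around this by using two factors together.

\begin{lemma}\label{clean}
Let $(v_i)_{i\in I}$ in $Y$ and $(w_i)_{i\in I}$ in $Z$ be families of vectors with nullities $n_Y$ and $n_Z$. There are a set $K\subseteq I$ with $|K|\ge|I|-2(n_Y+n_Z)$, and linear maps $\beta:Y\to\F^K$ and $\gamma:Z\to\F^K$, such that $\beta v_i\otimes\gamma w_i$ equals $e_i\otimes e_i$ for $i\in K$, and equals $0$ for $i\notin K$.
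\end{lemma}

\begin{proof}
Let $r_Y,r_Z$ be the rank functions of the two families, and choose $F\subseteq I$ maximizing $|F|-r_Y(F)-r_Z(F)$. The maximum is nonnegative, so
$$|F|\le(|F|-r_Y(F))+(|F|-r_Z(F))\le n_Y+n_Z.$$
Take the quotients of $Y$ and $Z$ by the spans of the vectors indexed by $F$. The terms in $F$ vanish. On $I':=I\setminus F$, the new rank function in $Y$ is $r'_Y(J)=r_Y(J\cup F)-r_Y(F)$, and similarly in $Z$. The choice of $F$ gives $|J|\le r'_Y(J)+r'_Z(J)$ for all $J\subseteq I'$.

By Proposition~\ref{union}, $I'$ is the union of a set which is independent in $Y$ and a set which is independent in $Z$. Extend these to maximal independent sets $I_Y,I_Z\subseteq I'$. Then $I_Y\cup I_Z=I'$, $|I'\setminus I_Y|\le n_Y$, and $|I'\setminus I_Z|\le n_Z$. Let $K:=I_Y\cap I_Z$. Choose $\beta$ on the quotient so that $v_i\mapsto e_i$ for $i\in K$ and $v_i\mapsto0$ for $i\in I_Y\setminus K$. Choose $\gamma$ in the same way using $I_Z$. Every $i\in I'\setminus K$ lies in $I_Y$ or in $I_Z$, so its term vanishes.
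\end{proof}

\section{Subrank Lower Bounds for x-Tight Tensors}\label{mainsec}

\subsection{Proof of Theorem~\ref{main}}

We prove a bound in terms of the ordinary slice rank, and then apply it to powers.

\begin{theorem}\label{oneshot}
Let $T\ne0$ be an x-tight tensor over $\C$ of size $m$ and width $w$, and let $L:=1+\ln m$. Then
$$\aq(T)\ \ge\ \frac{S(T)}{2176\,wL^4}\cdot\exp\left(-c_0\sqrt{\ln(272\,wL^3m^2)}\right).$$
\end{theorem}

\begin{proof}
\textbf{Step 1: Preparing the blocks.}
Let $T'$ be the restriction of $T$ given by Lemma~\ref{peel}. It has $\ell$ blocks, and its supports are $\kappa$-spread for
$$\kappa:=\ell L^2/S(T).$$
Testing the spread condition on the line through some $u_t$ shows that $\kappa\ge1$, and clearly $\kappa\le mL^2$. Apply Lemma~\ref{scale} within each piece, and declare different pieces to be orthogonal. Writing $\Pi^X_t,\Pi^Y_t,\Pi^Z_t$ for the projections onto the supports of block $t$, we get
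\begin{equation}\label{eq:frames}
\sum_t\Pi^X_t\preceq2\kappa I,\qquad\sum_t\frac{\Pi^Y_t}{\rho_t}\preceq2\kappa I,\qquad\sum_t\frac{\Pi^Z_t}{\rho_t}\preceq2\kappa I.
\end{equation}
The ranks $\rho_t$ lie in at most $1+\log_2m\le2L$ dyadic intervals. Choose a power of two $\rho\le m$ such that the set $\Gamma$ of blocks with $\rho\le\rho_t<2\rho$ has $|\Gamma|\ge\ell/(2L)$.

\textbf{Step 2: Borrowing an inner product.}
We work with $T'\otimes C_\rho$. Give the $j$th term of $C_\rho$ the labels $(0,e_j,-e_j)$, where $e_j\in\Z^\rho$ is a standard basis vector. Then $T'\otimes C_\rho$ is x-tight of width $w$. It has a block $(t,j)$ for each block $t$ of $T'$ and each $j\in[\rho]$. Its first factor is that of $T'$. Its second and third factors consist of $\rho$ copies of those of $T'$, which we take to be orthogonal, and $(t,j)$ lies in the $j$th copies. Call $(t,j)$ \emph{good} if $t\in\Gamma$.

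\textbf{Step 3: Hashing.}
Pick a prime $p$ with $136\,wL\kappa\rho\le p\le272\,wL\kappa\rho$, and let $B\subseteq\Z/p$ be as in Proposition~\ref{behrend}. Choose a linear form $h$ on the labels modulo $p$, and two elements $\xi,\eta\in\Z/p$, all uniformly and independently. Set
$$h_X(a):=h(a)+\xi,\qquad h_Y(b):=h(b)+\eta,\qquad h_Z(c):=(\xi+\eta-h(c))/2.$$
Zero out every piece whose hash value is not in $B$. The labels of a block satisfy $h_X(a)+h_Y(b)=2h_Z(c)$. Hence the block survives exactly when $h_X(a)=h_Y(b)\in B$, and then all three of its hash values are equal. For each fixed $h$, this has probability $\pi:=|B|/p^2$.

Consider two distinct blocks which share a piece in one factor. Their labels in another factor differ by a nonzero vector, which is also nonzero modulo $p$ since $p>2w$. If both blocks survive, then $h$ vanishes on this vector. So they both survive with probability at most $\pi/p$.

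\textbf{Step 4: Counting dependencies.}
Let $\nu$ be the number of good surviving blocks, so that
$$\E\nu=\pi\rho|\Gamma|\ge\pi\rho\ell/(2L).$$
Let $n_X$ be the nullity of the $X$-vectors of \emph{all} surviving blocks. Let $n_Y$ be the left side of (\ref{eq:gram}) for the $Y$-supports of the \emph{good} surviving blocks, and define $n_Z$ similarly. Only pairs of blocks which share a piece contribute to the right side of (\ref{eq:gram}). By Step 3 and (\ref{eq:frames}),
$$\E n_X\le\frac\pi p\cdot\rho^2\sum_{t,t'}\tr(\Pi^X_t\Pi^X_{t'})\le\frac\pi p\cdot2\kappa\rho^2\ell\le\frac{4L\kappa\rho}{p}\,\E\nu.$$
In the second factor, only pairs with the same $j$ contribute. We have $\sum_{t'\in\Gamma}\Pi^Y_{t'}\preceq4\kappa\rho I$ by (\ref{eq:frames}), and $\tr\Pi^Y_t<2\rho$ for $t\in\Gamma$. Thus
$$\E n_Y\le\frac\pi p\cdot\rho\sum_{t,t'\in\Gamma}\tr(\Pi^Y_t\Pi^Y_{t'})\le\frac\pi p\cdot\rho|\Gamma|\cdot8\kappa\rho^2=\frac{8\kappa\rho^2}{p}\,\E\nu,$$
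and the same bound holds for $n_Z$. It follows that
$$r:=\nu-n_X-4(n_Y+n_Z)/\rho$$
has expectation at least $\left(1-(4L+64)\kappa\rho/p\right)\E\nu\ge\E\nu/2$. Fix a choice of $h,\xi,\eta$ for which
\begin{equation}\label{eq:r}
r\ \ge\ \frac{\pi\rho\ell}{4L}\ \ge\ \frac{|B|}{p}\cdot\frac{\ell}{1088\,wL^2\kappa}\ =\ \frac{|B|}{p}\cdot\frac{S(T)}{1088\,wL^4}.
\end{equation}

\textbf{Step 5: Extracting a direct sum.}
Take the quotient of the first factor by the span of the vectors of the surviving blocks which are not good. Those blocks vanish, and the vectors of the $\nu$ good blocks have nullity at most $n_X$ in the quotient.

Write the matrix of each good block as a sum of $\rho_t$ rank-one terms. The $Y$-vectors of all these terms have nullity $n_Y$, and their $Z$-vectors have nullity $n_Z$. Apply Lemma~\ref{clean}. At most $2(n_Y+n_Z)$ terms vanish. Each remaining term has its own basis vector in the second and third factors, so we can now zero out any terms we like.

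At most $4(n_Y+n_Z)/\rho$ blocks have lost more than $\rho/2$ terms. Among the other blocks, we can choose at least $r$ whose $X$-vectors are linearly independent. Keep $\lceil\rho/2\rceil$ terms from each chosen block, and zero out everything else. This shows that
$$T\otimes C_\rho\ \ge\ \langle\lceil r\rceil\rangle\otimes C_{\lceil\rho/2\rceil}.$$

\textbf{Step 6: Returning the inner product.}
Let $\phi$ be any spectral point. The tensor $C_\rho$ is a sum of two restrictions of $C_{\lceil\rho/2\rceil}$, so $0<\phi(C_\rho)\le2\phi(C_{\lceil\rho/2\rceil})$. Step 5 then gives $\phi(T)\ge r/2$. By Theorem~\ref{duality}, $\aq(T)\ge r/2$. The stated bound follows from (\ref{eq:r}), Proposition~\ref{behrend}, and $p\le272\,wL^3m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $T\ne0$. Suppose first that $\F=\C$. The power $T^{\otimes N}$ has size $m^N$ and width $w$, so Theorem~\ref{oneshot} gives
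$$\aq(T)^N=\aq(T^{\otimes N})\ge S(T^{\otimes N})\cdot e^{-O(\sqrt N)}.$$
Taking $N$th roots shows that $\aq(T)\ge\as(T)$.

Now let $\F$ be any field of characteristic zero. In bases adapted to the grading, the coefficients of $T$ generate a finitely generated subfield $\F_0$, which embeds in $\C$. Let $\bar\F_0$ be its algebraic closure. The conditions $S(T^{\otimes N})\le s$ and the spread conditions used above are statements about the existence of subspaces, so we check that the proof can be run over $\F_0$ itself.

Only Lemma~\ref{scale} used the complex numbers, and it was used only to bound nullities, which do not depend on the field. It therefore suffices to show that a $\kappa$-spread family over $\F_0$ stays $\kappa$-spread over $\C$. The function
$$E\mapsto\sum_t\frac{\dim(V_t\cap E)}{\dim V_t}-\kappa\dim E$$
is supermodular on subspaces, so a sum of two maximizers is a maximizer, and there is a unique largest maximizer over $\C$. It is fixed by every automorphism of $\C$ over $\F_0$. The fixed field of these automorphisms is $\F_0$, so the reduced echelon basis of this maximizer has entries in $\F_0$. Hence the maximum is at most $0$, as required.

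Thus $\aq(T)=\as(T)$ over $\F_0$. Extending the field to $\F$ cannot decrease $\aq$ or increase $\as$, so equality holds over $\F$ as well.
\end{proof}

\subsection{Tensors from Representation Theory}

\begin{proposition}\label{irreducible}
Let a compact group $G$ act irreducibly on each of the complex spaces $X,Y,Z$, and let $T\ne0$ be a $G$-invariant tensor. If $T$ is x-tight, then $\aq(T)=\min\{\dim X,\dim Y,\dim Z\}$. This applies whenever $G$ is a connected Lie group and the weights of $X$ have multiplicity one.
\end{proposition}

\begin{proof}
Let $n$ be the smallest of the three dimensions. Choose invariant inner products, and scale $T$ to have norm $1$. Suppose $X',Y',Z'$ witness the slice rank of $T$. Let $P_X,P_Y,P_Z$ be the orthogonal projections onto them, each acting on its own factor. These commute, and $(I-P_X)(I-P_Y)(I-P_Z)T=0$. Hence
$$1\le\|P_XT\|^2+\|P_YT\|^2+\|P_ZT\|^2.$$
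By Schur's lemma, the partial trace of $TT^*$ on $X$ is $I/\dim X$. So $\|P_XT\|^2=\dim X'/\dim X$, and similarly for $Y$ and $Z$. This gives $S(T)\ge n$. The same argument for $G^N$ gives $S(T^{\otimes N})\ge n^N$. Thus $\as(T)=n$, and Theorem~\ref{main} applies. For the last claim, grade the three spaces by the weights of a maximal torus.
\end{proof}

For example, this covers every Pieri map $\operatorname{Sym}^a(U)\otimes\mathbb S_\lambda(U)\to\mathbb S_\mu(U)$ for $GL(U)$.

\begin{proof}[Proof of Corollary~\ref{introlie}]
The tensor lies in $\mathfrak g^*\otimes V^*\otimes V$. It is invariant under the simply connected compact group of $\mathfrak g$, which acts irreducibly on each factor. Grade by weights. The pieces of $\mathfrak g^*$ of nonzero weight have dimension one. The piece of weight zero is the dual of the Cartan subalgebra, and the blocks which use it are $\mu\otimes\mathrm{id}_{V_\mu}$ for the weights $\mu$ of $V$. So every nonzero block has x-rank one, and Proposition~\ref{irreducible} applies.
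\end{proof}

\subsection{The Universal Method}

We need only one property of $\omega_u$, which is immediate from its definition~\cite{aw,alman}: if $T^{\otimes N}$ restricts to the $a\times a\times a$ matrix multiplication tensor for some $a\ge2$, then $\omega_u(T)\le N\log\ar(T)/\log a$.

\begin{proof}[Proof of Corollary~\ref{introomega}]
By Theorem~\ref{main}, $T^{\otimes N}\ge\langle r\rangle$ for some $r=\as(T)^{N-o(N)}$. By the definition of $\omega$, the tensor $\langle r\rangle$ restricts to $a\times a\times a$ matrix multiplication with $a=r^{1/\omega-o(1)}$. Letting $N\to\infty$ gives the first inequality. The second is the bound $\omega\le9/4$, which holds over every field~\cite{openai,abz}.
\end{proof}

\section{Subrank Lower Bounds for General Tensors}\label{generalsec}

In this section $\F$ is arbitrary, and $n\ge2$ is fixed. For a positive integer $N$, let
$$D:=\binom{N+n^3-1}{N}\le(N+1)^{n^3-1}.$$
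For an $n\times n\times n$ tensor $T$, let $v_N(T)\in\F^D$ list the values of all monomials of degree $N$ in the coefficients of $T$. Each coefficient of $T^{\otimes N}$ is one of these monomials, so $T^{\otimes N}$ is a linear function of $v_N(T)$.

\begin{definition}
A tuple $(T_1,\ldots,T_k)$ of $n\times n\times n$ tensors is \emph{$N$-general} if every subfamily of at most $D$ of the vectors $v_N(T_i)$ is linearly independent.
\end{definition}

\begin{theorem}\label{general}
If $(T_1,\ldots,T_k)$ is $N$-general and $k\ge D$, then
$$\aq\Big(\bigotimes_{i=1}^kT_i\Big)\ge\big(nD^{-1/N}\big)^{k-D+1}\qquad\text{and}\qquad\aq\Big(\bigoplus_{i=1}^kT_i\Big)\ge(k-D+1)\,nD^{-1/N}.$$
\end{theorem}

\begin{proof}
Let $\phi$ be a spectral point, and let $J$ be any set of $D$ indices. The vectors $v_N(T_i)$ for $i\in J$ form a basis of $\F^D$. Expanding $v_N(\langle n\rangle)$ in this basis gives scalars $c_i$ with
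$$\langle n\rangle^{\otimes N}=\sum_{i\in J}c_i\,T_i^{\otimes N}.$$
Applying $\phi$, we get $n^N\le\sum_{i\in J}\phi(T_i)^N$. So some $i\in J$ has $\phi(T_i)\ge nD^{-1/N}$.

Since $J$ was arbitrary, at most $D-1$ indices fail this inequality. Every $T_i$ is nonzero, so those indices still have $\phi(T_i)\ge1$. Hence $\prod_i\phi(T_i)$ and $\sum_i\phi(T_i)$ satisfy the two stated bounds. This holds for every $\phi$, and Theorem~\ref{duality} completes the proof.
\end{proof}

\begin{lemma}\label{dense}
Over an infinite field, every Zariski dense set $\Sigma$ of $n\times n\times n$ tensors contains $N$-general tuples of every length.
\end{lemma}

\begin{proof}
Choose the tensors one at a time. The next vector $v_N(T)$ must avoid the span of each set of at most $D-1$ earlier vectors. Each such span lies in a hyperplane of $\F^D$, which corresponds to a nonzero form of degree $N$ in the coefficients of $T$. The product of these finitely many forms does not vanish on all of $\Sigma$.
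\end{proof}

\begin{proof}[Proof of Theorem~\ref{introgeneral}]
The $N$-general $k$-tuples form a Zariski open set, which is nonempty by Lemma~\ref{dense}. Take $N=\lfloor k^{1/n^3}\rfloor$. Then $D/k=O_n(k^{-1/n^3})$ and $(\ln D)/N=O_n(k^{-1/n^3}\log k)$. Now apply Theorem~\ref{general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introtool}]
For every tensor $A$ and every $j$ we have $Q(A^{\otimes j})\le f(A)^j$, so $\aq(A)\le f(A)$. Suppose the tensors with $f(T)\le c$ are Zariski dense. By Lemma~\ref{dense} and Theorem~\ref{general},
$$c^k\ge\big(nD^{-1/N}\big)^{k-D+1}$$
for all $N$ and all $k\ge D$. Letting $k\to\infty$ and then $N\to\infty$ gives $c\ge n$, a contradiction. Over $\C$, the tensors with $f(T)<n$ therefore lie in a countable union of proper subvarieties, which has measure zero.
\end{proof}

Over a finite field, the conjugates of one tensor can play the role of $T_1,\ldots,T_k$. Given an $n\times n\times n$ trilinear form $T$ over $\F_{q^k}$, let $\Tr T$ be the form $(x,y,z)\mapsto\Tr_{\F_{q^k}/\F_q}T(x,y,z)$. This is a $kn\times kn\times kn$ tensor over $\F_q$.

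\begin{theorem}\label{trace}
Fix $n$, $q$ and $\varepsilon>0$. For a uniformly random $n\times n\times n$ tensor $T$ over $\F_{q^k}$, we have $\aq(\Tr T)\ge(1-\varepsilon)kn$ with probability $1-O(q^{-k})$.
\end{theorem}

\begin{proof}
Let $T^{(j)}$ be the result of raising each coefficient of $T$ to the power $q^j$. After extending the field to $\F_{q^k}$, the tensor $\Tr T$ is isomorphic to $T^{(0)}\oplus\cdots\oplus T^{(k-1)}$. By Theorem~\ref{duality}, it suffices to bound $\aq$ for this sum.

Choose $N$ with $D^{-1/N}\ge1-\varepsilon/3$, and then an integer $b\ge D$ with $D/b\le\varepsilon/3$. Let $\mu_1<\cdots<\mu_D$ be the monomials of degree $N$ in lexicographic order. For $0\le j_1<\cdots<j_D<b$, consider
$$\det\big(\mu_i^{\,q^{j_l}}\big)_{i,l\in[D]}$$
as a polynomial in the coefficients of $T$. Undoing an inversion of a permutation strictly increases the corresponding monomial in the expansion. So the diagonal term is the unique largest one, and the determinant is a nonzero polynomial. Its degree is at most $NDq^b$. By the Schwartz--Zippel lemma and a union bound, the tuple $(T^{(0)},\ldots,T^{(b-1)})$ is $N$-general except with probability $2^bNDq^{b-k}$.

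In that event, applying the Frobenius automorphism shows that any $b$ consecutive conjugates are $N$-general. Take $\lfloor k/b\rfloor$ disjoint groups of $b$ consecutive conjugates. Since $\aq$ is superadditive under direct sums, Theorem~\ref{general} gives
$$\aq(\Tr T)\ge\lfloor k/b\rfloor\,(b-D+1)\,nD^{-1/N}.$$
This is at least $(1-\varepsilon)kn$ for all large $k$.
\end{proof}

\begin{remark}
All complex $n\times n\times n$ tensors whose coefficients are algebraically independent over $\mathbb Q$ have the same asymptotic subrank, since they differ by automorphisms of $\C$. By Theorem~\ref{introgeneral}, either this common value is $n$, or $\aq$ is neither additive nor multiplicative even on such tensors. We do not know which is the case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alman} J.~Alman. Limits on the Universal Method for matrix multiplication. In \emph{CCC}, 2019.

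\bibitem{alp} J.~Alman, B.~Li and K.~Pratt. The edge of the asymptotic spectrum of tensors. arXiv:2604.01386, 2026.

\bibitem{aw} J.~Alman and V.~Vassilevska Williams. Limits on all known (and some unknown) approaches to matrix multiplication. In \emph{FOCS}, 2018.

\bibitem{abz} A.~Amanov, M.~van den Berg and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134, 1998.

\bibitem{behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.

\bibitem{bcct} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao. The Brascamp--Lieb inequalities: finiteness, structure and extremals. \emph{Geom. Funct. Anal.} 17, 2008.

\bibitem{bl} M.~Bl\"aser and V.~Lysikov. Slice rank of block tensors and irreversibility of structure tensors of algebras. In \emph{MFCS}, 2020.

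\bibitem{chnvz} M.~Christandl, K.~Hoeberechts, H.~Nieuwboer, P.~Vrana and J.~Zuiddam. Asymptotic tensor rank is characterized by polynomials. In \emph{STOC}, 2025.

\bibitem{cvzbarrier} M.~Christandl, P.~Vrana and J.~Zuiddam. Barriers for fast matrix multiplication from irreversibility. \emph{Theory of Computing} 17, 2021.

\bibitem{cvz} M.~Christandl, P.~Vrana and J.~Zuiddam. Universal points in the asymptotic spectrum of tensors. \emph{J. Amer. Math. Soc.} 36, 2023.

\bibitem{cw} D.~Coppersmith and S.~Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.} 9, 1990.

\bibitem{dmz} H.~Derksen, V.~Makam and J.~Zuiddam. Subrank and optimal reduction of scalar multiplications to generic tensors. In \emph{CCC}, 2022.

\bibitem{dwz} R.~Duan, H.~Wu and R.~Zhou. Faster matrix multiplication via asymmetric hashing. In \emph{FOCS}, 2023.

\bibitem{ef} J.~Edmonds and D.~R. Fulkerson. Transversals and matroid partition. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

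\bibitem{forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65, 2002.

\bibitem{hjsww} P.~Hausladen, R.~Jozsa, B.~Schumacher, M.~Westmoreland and W.~K. Wootters. Classical information capacity of a quantum channel. \emph{Phys. Rev. A} 54, 1996.

\bibitem{km} P.~Kaski and M.~Micha{\l}ek. A universal sequence of tensors for the asymptotic rank conjecture. In \emph{ITCS}, 2025.

\bibitem{li} B.~Li. Semidirect sums of tensors and the matrix multiplication exponent. arXiv:2611.04175, 2026.

\bibitem{openai} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. OpenAI Math Release preprint, October 2026.

\bibitem{sdw} K.~Sakabe, M.~L. Do\u{g}an and M.~Walter. Strassen's support functionals coincide with the quantum functionals. arXiv:2601.21553, 2026.

\bibitem{str88} V.~Strassen. The asymptotic spectrum of tensors. \emph{J. Reine Angew. Math.} 384, 1988.

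\bibitem{str91} V.~Strassen. Degeneration and complexity of bilinear maps: some asymptotic spectra. \emph{J. Reine Angew. Math.} 413, 1991.

\bibitem{tao} T.~Tao. A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound. Blog post, 2016.

\end{thebibliography}

\end{document}
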